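\documentclass[12pt]{article}
\usepackage{amsmath}
\def\Title#1{\begin{center}{\Large\bf #1}\end{center}}
\begin{document}

\Title{Curvature Without a Dark Energy Model:\\ Past, Future, and Present}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In 1999 the first acoustic peak of the cosmic microwave background (CMB) was used to argue that space is nearly flat, and hence that most of the energy in the universe is not matter \cite{dodelson}. That fit took the missing energy to be a cosmological constant. Today the same assumption gives $\Omega_K=0.0021\pm0.0011$ \cite{desi4}. But the assumption is now in doubt \cite{desi2}, and an unknown dark energy can imitate curvature. How much of the evidence for flatness survives if the equation of state is left completely free?

I will assume only that dark energy is smooth and that its density is never negative. It may cross $w=-1$, oscillate, or appear and vanish. For this class I will establish four things.

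\begin{itemize}
\item At given curvature and given distances, the CMB lensing power has an explicit ceiling. The ceiling is the best possible, at all multipoles at once.
\item The ceiling drops as the universe becomes more open. Lensing therefore limits open models, while distances limit closed ones.
\item The CMB by itself implies $-0.07<\Omega_K<0.02$.
\item With five baryon acoustic oscillation (BAO) distances added, $-0.009<\Omega_K<0.007$.
\end{itemize}

The first two statements are proved below. The last two are approximate 95\% intervals, obtained by evaluating the formulas by hand on published summary data with linear error propagation. They do not come from a full likelihood analysis. A free dark energy history does not fix $H_0$, so what is really bounded is the curvature radius. I quote $\Omega_K$ for $h=0.676$, and it scales as $h^{-2}$.

The closest earlier limit I know is that of Miranda and Dvorkin \cite{md}. They constrained the curvature to better than $0.015$ with twenty principal components of $w(z)$, taking $-2.5<w<1$ below $z=3$ and $w=-1$ above. The interval here is narrower, helped by newer data. More importantly, it needs no basis, no range for $w$, and no prior over histories.

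\section{Curvature: The Past}

Set $c=1$, and measure comoving lengths in units of $(\Omega_mH_0^2)^{-1/2}\simeq7.94$ Gpc. Let $\kappa=\Omega_KH_0^2$, which is positive for an open universe. With primes for derivatives in conformal time $\eta$, the Friedmann equation is
\begin{equation}
a'^2=F_\kappa(a)^2+\frac{8\pi G}{3}\rho_Xa^4,\qquad
F_\kappa(a)^2=a+a_{eq}+\kappa a^2 .
\end{equation}
So $\rho_X\ge0$ says exactly that the expansion rate has a floor, $a'\ge F_\kappa(a)$.

An object at radial distance $\chi$ has transverse distance $D=\sinh(\sqrt\kappa\chi)/\sqrt\kappa$. Equivalently,
\begin{equation}
\chi(D)=\int_0^D\frac{d\tilde D}{Q(\tilde D)},\qquad Q(D)=\sqrt{1+\kappa D^2}.
\label{eq:chi}
\end{equation}
The acoustic peaks fix the distance to last scattering, $D_*\simeq1.75$. It is convenient to measure curvature by
\begin{equation}
q=\kappa D_*^2\simeq9.8\,\Omega_K .
\end{equation}

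In a closed model $|\kappa|\le D_*^{-2}<1$, so $F_\kappa>0$ for all $a\le1$. The total conformal time is then at most $2\arcsin(\sqrt{|\kappa|})/\sqrt{|\kappa|}$. Since $D_*>\sqrt2$, this is less than $\pi/(2\sqrt{|\kappa|})$. Light from last scattering has therefore not crossed the equator, and Eq.~(\ref{eq:chi}) holds for either sign of $\kappa$.

Transverse distances cannot settle the curvature \cite{ccb,okouma}. Start with flat $\Lambda$CDM and multiply $H(z)$ by $Q(D(z))$. The new model has curvature $\kappa$ and the same $D(z)$ at every redshift. Its dark energy term in $H^2$ is $\Lambda/3+\kappa[H_{\rm flat}^2D^2-(1+z)^2]$, which stays positive up to $\Omega_K\simeq0.3$.

There are two known ways around this. One is to compare radial and transverse distances at low redshift \cite{geom}. This assumes less about gravity than I will, but gives up the long lever arm of the CMB. The other is Knox's: use the distance across the matter era, where dark energy is presumed small \cite{knox,weiner}. Any extra energy in that era shortens the radial distance and can hide an open geometry.

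Extra energy also slows the growth of structure. That lensing breaks the geometric degeneracy has long been known for specific dark energy models \cite{lensing}. Mortonson forecast that distances and growth together could measure curvature for general ones \cite{mortonson}, and sampling of quintessence histories showed that their growth never much exceeds that of $\Lambda$CDM \cite{mhh,md}. Those ideas are my starting point. What I add is the exact solution of the underlying optimization problem, and the limit which follows from it.

I use the standard description of lensing with smooth dark energy. The linear growth amplitude obeys
\begin{equation}
\delta'=u/a,\qquad u'=\tfrac32\,\delta ,
\label{eq:growth}
\end{equation}
where the first equation defines $u$. The values of $\delta$ and $u$ at last scattering are positive and are fixed by early physics. In the Limber approximation the convergence spectrum is
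\begin{equation}
C_L=\frac94\int_0^{D_*}dD\;{\cal G}(D)\,\frac{P(L/D,\delta)}{a^2},\qquad
{\cal G}=\frac{W^2}{Q},\quad W=Q-\frac{D}{D_*}Q_* .
\label{eq:cl}
\end{equation}
Here $Q_*=Q(D_*)$, and $D_*W$ is the transverse distance from lens to source. I assume that the matter spectrum $P(k,\delta)$ is continuous, that the integral converges, and that $P/\delta^2$ does not decrease with $\delta$. In linear theory $P/\delta^2$ is constant, and the assumption leaves room for a nonlinear boost.

\section{Curvature: The Future}

Suppose that the distances $D_1>\dots>D_n$ to scale factors $a_1<\dots<a_n$ were known perfectly. What could they and the lensing spectrum tell us? Call these pairs knots, and add the two ends $(a_0,D_0)=(a_*,D_*)$ and $(a_{n+1},D_{n+1})=(1,0)$. The case $n=0$ is the CMB alone. Once $\kappa$ is chosen, the time at each distance is fixed:
\begin{equation}
\eta(D)=\eta_*+\chi(D_*)-\chi(D),\qquad \eta_i=\eta(D_i).
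\end{equation}

Let $F$ be any smooth positive floor, such as $F_\kappa$. Call a history admissible if it passes through the knots and has $a'\ge F(a)$. Define
\begin{equation}
N(a)=\int_{a_*}^a\frac{d\tilde a}{F(\tilde a)},\qquad
h_i=N(a_{i+1})-N(a_i)-(\eta_{i+1}-\eta_i).
\end{equation}
Now consider a staircase history, which follows the floor after each knot and then jumps up to meet the next one:
\begin{equation}
N(\bar a(\eta))=N(a_i)+\eta-\eta_i,\qquad \eta_i\le\eta<\eta_{i+1}.
\label{eq:stair}
\end{equation}
Let $(\bar\delta,\bar u)$ be the continuous solution of Eq.~(\ref{eq:growth}) on this history, and let $\bar C_L$ be its lensing spectrum.

\medskip\noindent{\bf Result 1.} {\it Admissible histories exist if and only if every $h_i\ge0$. Each of them has $a\ge\bar a$ and $\delta\le\bar\delta$ at every distance, and
\begin{equation}
C_L\le\bar C_L\quad\mbox{for all }L .
\end{equation}
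There is a sequence of smooth admissible histories along which $C_L\to\bar C_L$ for every $L$.}
\medskip

To prove this, write the floor as $dN(a)/d\eta\ge1$. Integrating from $\eta_i$ gives both $h_i\ge0$ and $a\ge\bar a$.

The growth is handled by the classical comparison argument for cooperative systems \cite{kamke}. Both $\delta$ and $u$ stay positive, and the differences $\Delta=\bar\delta-\delta$ and $U=\bar u-u$ obey
\begin{equation}
\Delta'=\frac{U}{\bar a}+u\left(\frac1{\bar a}-\frac1a\right),\qquad
U'=\tfrac32\,\Delta,\qquad \Delta(\eta_*)=U(\eta_*)=0 .
\label{eq:compare}
\end{equation}
The coefficients and the source are bounded and non-negative. The Picard iterates therefore converge and are all non-negative, so $\Delta\ge0$. In Eq.~(\ref{eq:cl}) the factor ${\cal G}$ and the wavenumber $L/D$ do not depend on the history. Since $P$ grows with $\delta$, the staircase has the larger integrand at every $D$.

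For the converse, suppose that all $h_i\ge0$. Take smooth bumps $b_i(\eta)\ge0$ of unit area, supported inside $(\eta_{i+1}-\epsilon,\eta_{i+1})$, and solve
\begin{equation}
\frac{dN(a)}{d\eta}=1+\sum_ih_ib_i(\eta),\qquad a(\eta_*)=a_* .
\end{equation}
This history is smooth, respects the floor, and passes through every knot. It equals $\bar a$ except on intervals of total length $(n+1)\epsilon$. The integral of the source in Eq.~(\ref{eq:compare}) is thus $O(\epsilon)$, and Gronwall's inequality gives $\delta\to\bar\delta$ uniformly. The integrand of $C_L$ converges almost everywhere and is dominated by that of $\bar C_L$. Hence $C_L\to\bar C_L$, which completes the proof.

An optimization over an arbitrary function has now been reduced to one model. It remains to see how that model depends on curvature.

From here on I treat the era after last scattering as dust. Radiation enters through the shift $a\to a+a_{eq}$, which is exact for the flat background. Then $\eta_*=2\sqrt{a_*}$ in the shifted variable, and $\delta=a$ initially. The terms dropped are of relative order $a_{eq}/a$ and $\kappa a_*$. Write $\phi=\delta/a$ for the gravitational potential in units of its early value.

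With no BAO knots, the staircase for $\kappa>0$ is just the open dust universe until the final instant. Its growing mode is
\begin{equation}
\bar\phi=\frac{15}{4}\int_0^1\frac{s\sqrt{1-s}}{1+ys}\,ds,\qquad
y=\sinh^2\frac{\sqrt\kappa\,\eta}{2}.
\label{eq:open}
\end{equation}

With knots it is simpler to lower the floor to $F_0=\sqrt a$. For $\kappa\ge0$ this only enlarges the class of histories, so the ceiling remains valid. Put $t=\sqrt{\bar a}$ and $\bar\psi=\bar u/t^3$, and start from $\bar\phi=\bar\psi=1$. Between knots the solutions for $\bar\delta$ are $t^2$ and $t^{-3}$, so
\begin{equation}
t=t_i+\tfrac12(\eta-\eta_i),\qquad
3\bar\phi+2\bar\psi={\rm const},\qquad
\bar\phi-\bar\psi\propto t^{-5},
\label{eq:between}
\end{equation}
where $t_i=\sqrt{a_i}$. At a knot, $t$ jumps from some value $j_it_i$ to $t_i$. Continuity of $\bar\delta$ and $\bar u$ gives
\begin{equation}
\bar\phi\to j_i^2\bar\phi,\qquad \bar\psi\to j_i^3\bar\psi .
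\label{eq:jump}
\end{equation}
These rules define $\bar C_L$ whether or not the $h_i$ are positive.

\medskip\noindent{\bf Result 2.} {\it Hold the knots fixed and let $\kappa\ge0$. The ceiling given by Eq.~(\ref{eq:open}) strictly decreases with $\kappa$. So does the ceiling given by Eqs.~(\ref{eq:between}) and (\ref{eq:jump}), as long as}
\begin{equation}
\chi(D_*)-\chi(D_1)\ge\frac{\eta_*D_1}{2t_1}.
\label{eq:cond}
\end{equation}

The integrand of Eq.~(\ref{eq:cl}) is ${\cal G}\,(P/\bar\delta^2)\,\bar\phi^2$. It is enough to show that, at fixed $D$, ${\cal G}$ falls with $\kappa$ while $\bar\delta$ and $\bar\phi$ do not rise. Let $T=D/Q$, which increases with $D$. Direct differentiation gives
\begin{equation}
\partial_\kappa\ln{\cal G}=-TT_*-\tfrac12T^2<0,\qquad
\partial_\kappa\left[\chi(D_b)-\chi(D_a)\right]=-\tfrac12\int_{\chi_a}^{\chi_b}T^2d\chi .
\label{eq:deriv}
\end{equation}
So the kernel falls, and every time interval between fixed distances shortens.

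Take first the case without knots. The derivative of $\sqrt\kappa\,\eta$ with respect to $\sqrt\kappa$ is $\eta_*+T_*-T>0$. Thus $y$ rises and $\bar\phi$ falls. Also, $\bar a$ rises with $\kappa$ at fixed $\eta$, so $\bar\delta$ falls there by Eq.~(\ref{eq:compare}). The decrease of $\eta(D)$ lowers $\bar\delta$ further.

Now take the case with knots. Before the first knot, $\bar\phi=1$ and $\bar\delta=\eta^2/4$ falls. At that knot $\bar\delta=\eta_1^2/4$ and $\bar u=\eta_1^3/8$. Both decrease at a logarithmic rate of at least
\begin{equation}
-2\,\partial_\kappa\ln\eta_1\ \ge\ T_1^2\,\frac{r}{\eta_*+r},\qquad r=\chi(D_*)-\chi(D_1).
\label{eq:rate}
\end{equation}
Each later segment starts from a fixed $a_i$. Its transfer matrix for $(\bar\delta,\bar u)$ therefore depends only on the elapsed time $s$, and has non-negative entries which grow with $s$. Since $s$ shortens, $\bar\delta$ decreases at least at the rate (\ref{eq:rate}) at all later points.

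On such a segment $\bar a=(t_i+s/2)^2$ and $T\le T_1$. Equation~(\ref{eq:deriv}) then gives
\begin{equation}
-\partial_\kappa\ln\bar a\ \le\ T_1^2\,\frac{s}{2t_i+s}.
\end{equation}
Because $s\le D_1$ and $t_i\ge t_1$, condition (\ref{eq:cond}) makes this no larger than the right side of Eq.~(\ref{eq:rate}). Hence $\bar\phi=\bar\delta/\bar a$ does not rise, and the proof is complete.

Closed models are limited by the existence part of Result 1. This is Knox's argument turned into an inequality, in the spirit of the energy-condition bounds of Ref.~\cite{lc}. Summing the conditions $h\ge0$ up to knot $i$ gives
\begin{equation}
\eta_*+\chi(D_*)-\chi(D_i)\ \le\ \frac{2}{\sqrt{|\kappa|}}\arcsin\sqrt{|\kappa|a_i}.
\label{eq:closed}
\end{equation}
The derivative of the left side with respect to $|\kappa|$ is at least $(D_*^3-D_i^3)/6$. That of the right side is at most $\frac13a_i^{3/2}(1-a_i/D_*^2)^{-3/2}$. These numbers are $0.83$ and $0.06$ for the knot at $z=2.33$, and $0.89$ and $0.60$ for the knot at $z=0$. In both cases, once Eq.~(\ref{eq:closed}) fails, it fails for every more strongly closed model.

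\section{Curvature: The Present}

The joint ACT, SPT and Planck lensing reconstruction has amplitude
\begin{equation}
A=1.025\pm0.017
\end{equation}
relative to the flat $\Lambda$CDM fit to the Planck and ACT primary spectra \cite{qu}. I take that model as the reference, represented by the published means \cite{pact}: $\omega_b=0.0225$, $\omega_{bc}=0.1418$, $\Omega_m=0.3116$, $n_s=0.971$, $10^9A_se^{-2\tau}=1.883$, and $\tau=0.060\pm0.006$. In my units it has $D_*=1.748$, $\eta_*=0.069$, $a_{eq}=3\times10^{-4}$, and sound horizon $r_d=0.018525$. The neutrino mass is held at $0.06$ eV.

The early parameters should not be borrowed from a late-time model. With late-time effects marginalized \cite{ll}, current data give $\omega_{bc}=0.1410\pm0.0011$, $n_s=0.972\pm0.004$, and $10^9A_se^{-2\tau}=1.872\pm0.011$ \cite{lodha}. I use these errors. For the central values I take whichever set gives the weaker limit: the reference values on the open side, and the marginalized ones on the closed side.

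Table~\ref{tab:knots} lists the knots. They satisfy condition (\ref{eq:cond}) easily for $q\le1$, where the left side exceeds $0.8$ and the right side is $0.05$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{ccccccc}\hline
$z$&$D/r_d$&$D_i$&$t_i$&$j_i$&$\bar\phi$&$\bar\psi$\\ \hline
2.330&$39.32\pm0.33$&0.7284&0.5483&0.9761&0.9527&0.9299\\
1.321&$27.60\pm0.32$&0.5113&0.6566&0.9996&0.9465&0.9368\\
0.934&$21.58\pm0.15$&0.3997&0.7193&0.9903&0.9269&0.9116\\
0.706&$17.35\pm0.18$&0.3214&0.7658&0.9903&0.9075&0.8873\\
0.510&$13.59\pm0.17$&0.2517&0.8140&0.9836&0.8765&0.8467\\ \hline
\end{tabular}
\caption{DESI DR2 transverse distances \cite{desi4,desi2}. The last three columns follow the staircase for $q=0.07$, with $\bar\phi$ and $\bar\psi$ given just after each jump.}
\label{tab:knots}
\end{center}
\end{table}

Let $x=D/D_*$ and $\lambda=\Omega_\Lambda/\Omega_m=2.209$. The reference model has
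\begin{equation}
\eta=2\sqrt a\;{}_2F_1(\tfrac16,\tfrac12;\tfrac76;-\lambda a^3),\qquad
\phi_\Lambda={}_2F_1(\tfrac13,1;\tfrac{11}6;-\lambda a^3).
\end{equation}
In linear theory the ceiling, divided by the reference spectrum, is a weighted average:
\begin{equation}
B_L=\int dx\,w_L(x)\,R(x),\qquad
R=\frac{{\cal G}}{(1-x)^2}\left(\frac{\bar\phi}{\phi_\Lambda}\right)^2 .
\end{equation}
The weight $w_L\propto(1-x)^2\phi_\Lambda^2P_{\rm lin}(L/xD_*)$ is normalized to one, and I evaluate it with the no-wiggle transfer function of Ref.~\cite{eh}. Table~\ref{tab:sum} gives a midpoint sum whose cells do not straddle any knot.

\begin{table}[htb]
\begin{center}\small
\begin{tabular}{ccc|ccc|ccc}\hline
&&&\multicolumn{3}{c|}{$w_L\Delta x$}&\multicolumn{2}{c}{$R$, with BAO}&$R$, CMB only\\
$x$&$\Delta x$&$\phi_\Lambda$&$L=100$&300&800&$q=0$&$0.07$&$q=0.2$\\ \hline
0.024&0.048&0.813&0.003&0.001&0.000&1.251&1.147&1.426\\
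0.072&0.048&0.858&0.026&0.009&0.004&1.125&1.029&1.273\\
0.120&0.048&0.895&0.053&0.024&0.013&1.040&0.948&1.166\\
0.164&0.040&0.921&0.062&0.034&0.021&1.053&0.957&1.094\\
0.206&0.045&0.941&0.082&0.054&0.036&1.052&0.954&1.042\\
0.261&0.064&0.961&0.129&0.101&0.075&1.050&0.950&0.992\\
0.355&0.124&0.982&0.252&0.240&0.212&1.006&0.909&0.935\\
0.490&0.146&0.995&0.225&0.270&0.285&1.010&0.968&0.885\\
0.635&0.146&0.999&0.121&0.180&0.226&1.002&0.946&0.848\\
0.781&0.146&1.000&0.043&0.078&0.112&1.000&0.929&0.814\\
0.927&0.146&1.000&0.005&0.010&0.016&1.000&0.912&0.779\\ \hline
\multicolumn{6}{r|}{$B_{100}$}&1.024&0.945&0.956\\
\multicolumn{6}{r|}{$B_{300}$}&1.016&0.943&0.921\\
\multicolumn{6}{r|}{$B_{800}$}&1.012&0.943&0.901\\ \hline
\end{tabular}
\caption{The lensing ceiling relative to the reference model.}
\label{tab:sum}
\end{center}
\end{table}

Two features stand out. In a flat universe, all the freedom in the dark energy can raise the lensing power by only about 2\%. And a curvature of $q=0.07$ lowers the ceiling by more than 7\%, to a value that hardly depends on $L$. Even at $L=40$ the same sum gives $0.95$.

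The precise weighting of multipoles in $A$ is therefore unimportant, and I adopt $B=0.95$. Nonlinear growth does little harm. At $q=0.07$ one has $\bar\delta<\delta_\Lambda$ in every cell, so the boost can only reduce $R$. Its other effect is to move weight to lower redshift, much as lowering $L$ does.

The error on $\ln(A/B)$ has five parts.
\begin{itemize}
\item The lensing measurement contributes $0.017$.
\item The optical depth contributes $0.012$, through $A_s\propto e^{2\tau}$.
\item The matter density enters through the transfer function, with logarithmic slope $1.3$ to $2.6$ for $L=100$ to $800$. It also enters through $D_i\propto\omega_{bc}^{0.27}$ in my units, with slope $0.8$ to $0.4$. I take a total slope of 3, which gives $0.024$. To this I add the $0.006$ from $A_se^{-2\tau}$ linearly, as if the two were fully correlated.
\item Differentiating Eqs.~(\ref{eq:between}) and (\ref{eq:jump}), the BAO errors contribute $0.009$. Nearly all of this comes from $z=2.33$.
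\item The tilt and the baryon density contribute about $0.004$.
\end{itemize}
Treating these as independent gives $0.038$, so at $q=0.07$
\begin{equation}
\ln(A/B)=0.076\pm0.038 .
\end{equation}

By Results 1 and 2, the true value of this quantity is at most zero for every admissible history with $0.07\le q\le1$. All of them are thus rejected at $2\sigma$ or more by one test. For $q\ge1$ a cruder bound suffices. Discard the knots and use the floor $F_0$, so that $\bar\phi=1$. The kernel alone then holds $B_{100}$ below $0.76$. An open universe with total density $0.4$, the alternative considered in 1999, can supply at most about a third of the observed lensing.

For the closed side, apply Eq.~(\ref{eq:closed}) at $z=2.33$ with $q=-0.085$. The left side is $1.1126$ and the right side is $1.0981$. Moving to $\omega_{bc}=0.1410$ reduces the excess to $0.013$. Its error is $0.0065$, made up of $0.0061$ from the BAO distance and $0.002$ from the densities. This too is a $2\sigma$ rejection. The two tests together give $-0.085<q<0.07$, or
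\begin{equation}
-0.009<\Omega_K<0.007\qquad\mbox{(CMB + BAO, 95\%)}.
\label{eq:main}
\end{equation}

A skeptic may distrust the BAO points, since each is really an average over a redshift bin. So let us remove them all. The last column of Table~\ref{tab:sum} uses Eq.~(\ref{eq:open}), and I take its least favorable entry, $B=0.956$. Without the terms that come from the knots, the error falls to $0.034$. Then $\ln(A/B)=0.070\pm0.034$, which rejects $q\ge0.2$. Equation~(\ref{eq:closed}) at $z=0$ is saturated at $q=-0.61$, with an error of about $0.01$. Therefore
\begin{equation}
-0.07<\Omega_K<0.02\qquad\mbox{(CMB alone, 95\%)}.
\end{equation}

\section{Conclusion}

Among all smooth dark energies with non-negative density, a single staircase history bounds the CMB lensing power at every multipole, and the bound cannot be improved. With present data it places the curvature radius above roughly 45 Gpc, whatever the equation of state. The 1999 inference about the energy budget also survives without its assumption of a cosmological constant. For any $h\ge0.67$, the CMB alone now implies $1-\Omega_m-\Omega_K>0.65$.

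\bigskip\noindent{\Large\bf Discussion}\bigskip

\noindent{\bf Is this tighter than the limits quoted for specific models?}
No. Fits with a cosmological constant or a two-parameter $w(a)$ have errors several times smaller \cite{desi4,giare}. Equation~(\ref{eq:main}) gives up that precision in order to cover every non-negative history at once.

\medskip\noindent{\bf What could evade it?}
Dark energy that clusters or feeds the dark matter could, as could stronger gravity. So could a negative density, although Result 1 still applies if that density has a known lower bound which keeps the floor positive.

\medskip\noindent{\bf What do the numbers assume beyond the proofs?}
They assume that the primary spectra measure the early parameters correctly. Dark energy must therefore not disturb recombination or the early integrated Sachs--Wolfe effect. The open limit also relies on the optical depth: if $\tau$ were $0.09$, it would relax to about $0.013$. Finally, I have used a single lensing amplitude and approximate correlations. Inserting the staircase into the full bandpower likelihood would remove those two approximations.

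\end{document}
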